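\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{booktabs}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\AGL}{\operatorname{AGL}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\PSU}{\operatorname{PSU}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\PSp}{\operatorname{PSp}}
\newcommand{\Sym}{\operatorname{S}}
\newcommand{\Alt}{\operatorname{A}}
\newcommand{\M}{\operatorname{M}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Cen}{\mathbf{C}}
\newcommand{\Nor}{\mathbf{N}}
\newcommand{\Op}{\mathbf{O}}
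\newcommand{\Zen}{\mathbf{Z}}
\newcommand{\Rad}{\mathbf{R}}
\newcommand{\SSN}{\mathrm{SSN}}
\newcommand{\gen}[1]{\langle #1\rangle}
\setlist[enumerate]{label=\textup{(\alph*)},leftmargin=*}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Groups with solvable supplements]{The Structure of Groups with Solvable Supplements to Normalizers of Cyclic $p$-Subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A finite group has property $\SSN_p$ if the normalizer of each of its cyclic $p$-subgroups has a solvable supplement. Qiao and Xia showed that the nonabelian composition factors of a group with $\SSN_2$ have the form $\PSL_2(q)$ with $q\equiv3\pmod4$. We strengthen this to a necessary and sufficient condition for an arbitrary finite group to have $\SSN_2$. In particular, modulo the largest normal subgroup of odd order, the solvable residual of such a group is a direct product of groups $\PSL_2(q)$ with $q\equiv3\pmod8$ and at most one further factor $\PSL_2(q)$ or $\SL_2(q)$. We also determine, for every prime $p$, exactly which simple groups are composition factors of groups with $\SSN_p$.
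\end{abstract}

\maketitle

\section{Introduction}

All groups considered here are finite. A \emph{supplement} to a subgroup $H$ of $G$ is a subgroup $K$ with $G=HK$. We write $\Op(G)$ for the largest normal subgroup of odd order, $\Rad(G)$ for the solvable radical, and $G^{(\infty)}$ for the solvable residual of $G$.

Solvability criteria in terms of supplements go back to Hall~\cite{Hall}. Baer~\cite{Baer} imposed prime power conditions on supplements to centralizers, and Berkovich--Kazarin~\cite{BK} did so for normalizers. In 2005, Amberg and Kazarin proved that $G$ is solvable as soon as the normalizers of all its cyclic subgroups of prime power order have solvable supplements; see~\cite[Theorem~1.1]{QX}. Recently, Qiao and Xia~\cite{QX} separated this hypothesis into one condition for each prime.

\begin{definition}[{\cite{QX}}]
For a prime $p$, a group $G$ has property $\SSN_p$ if $\Nor_G(\gen x)$ has a solvable supplement in $G$ for each $p$-element $x\in G$.
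\end{definition}

Their main theorem concerns the prime $2$.

\begin{theorem}[Qiao--Xia~{\cite[Theorem~1.3]{QX}}]\label{thm:QX}
The nonabelian composition factors of a group with $\SSN_2$ are among the groups $\PSL_2(q)$ with $q\geq7$ and $q\equiv3\pmod4$.
\end{theorem}

They also showed that each of these simple groups has $\SSN_2$. This leaves open how the composition factors can be assembled, and the converse of Theorem~\ref{thm:QX} is far from true. For instance, none of
\[
\PSL_2(7)\times\PSL_2(7),\quad \AGL_3(2),\quad \PGL_2(7),\quad \PSL_2(7)\times\mathrm C_4
\]
has $\SSN_2$. These failures are explained by our main result. Since solvable groups trivially have $\SSN_2$, it characterizes the property among all finite groups.

\begin{theorem}\label{thm:main}
Let $G$ be a finite nonsolvable group, and let $R$ and $L$ be the solvable radical and the solvable residual of $G/\Op(G)$. Then $G$ has $\SSN_2$ if and only if the following conditions hold:
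\begin{enumerate}
\item\label{main:a} $L=L_1\times\cdots\times L_r$ for some $r\geq1$, where, for suitable prime powers $q_i\geq7$,
\begin{align*}
L_1&\cong\PSL_2(q_1)\text{ or }\SL_2(q_1)\ \text{ with }q_1\equiv3\pmod4,\\
L_i&\cong\PSL_2(q_i)\ \text{ with }q_i\equiv3\pmod8\ \text{ for }i\geq2;
\end{align*}
\item\label{main:b} $RL$ has odd index in $G/\Op(G)$;
\item\label{main:c} for all $2$-elements $y\in R$ and $u\in L_1$, the subgroups $\gen{yu}$ and $\gen{yu^{-1}}$ are conjugate under $R$.
\end{enumerate}
\end{theorem}

Condition~\ref{main:a} forces $[R,L]=1$, so~\ref{main:c} is a condition on the solvable groups $R\gen u$. It holds automatically if $L_1\cong\PSL_2(q_1)$ with $q_1\equiv3\pmod8$, and also if $R$ has no element of order $4$. In particular, a nontrivial perfect group has $\SSN_2$ exactly when it satisfies~\ref{main:a}. Theorem~\ref{thm:main} also determines the possible multiplicities in Theorem~\ref{thm:QX}.

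\begin{corollary}\label{cor:multiplicity}
For nonabelian simple groups $S_1,\dots,S_r$, the following are equivalent:
\begin{enumerate}
\item\label{cor:a} $S_1,\dots,S_r$ are the nonabelian composition factors, counted with multiplicity, of a group with $\SSN_2$;
\item\label{cor:b} $S_1\times\cdots\times S_r$ has $\SSN_2$;
\item\label{cor:c} $S_i\cong\PSL_2(q_i)$ with $q_i\geq7$ and $q_i\equiv3\pmod4$ for all $i$, and $q_i\equiv7\pmod8$ for at most one $i$.
\end{enumerate}
\end{corollary}

Our second theorem extends Theorem~\ref{thm:QX} to all primes. Groups of order prime to $p$ have $\SSN_p$, so only simple groups of order divisible by $p$ are in question.

\begin{theorem}\label{thm:primes}
Let $S$ be a nonabelian simple group and let $p$ be a prime dividing $|S|$. Then $S$ is a composition factor of some group with $\SSN_p$ if and only if one of the following holds:
\begin{enumerate}
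\item\label{p:a} $S\cong\PSL_2(q)$, where $q\geq4$ and $p$ divides $(q+1)/\gcd(2,q-1)$;
\item\label{p:b} $S\cong\PSL_2(p)$, where $p\geq5$;
\item\label{p:c} $(S,p)$ is $(\PSL_3(3),13)$, $(\PSL_3(4),7)$, $(\PSL_3(8),73)$, $(\PSU_3(8),19)$ or $(\M_{11},11)$.
\end{enumerate}
\end{theorem}

The case $p=2$ of Theorem~\ref{thm:primes} is due to Qiao and Xia. We follow their strategy of reducing to almost simple groups and applying the factorization theorem of Li--Xia~\cite{LX}, so our results depend on the classification of finite simple groups. That reduction sees one composition factor at a time, and Theorem~\ref{thm:main} needs different arguments, chiefly to control the chief factors of $2$-power order.

Section~\ref{sec:almost} treats almost simple groups, and Theorem~\ref{thm:primes} is deduced in Section~\ref{sec:primes}. For a group $G$ with $\SSN_2$, we study $G/\Rad(G)$ in Section~\ref{sec:top} and the action of $G^{(\infty)}$ on $\Rad(G)$ in Section~\ref{sec:radical}. Section~\ref{sec:main} contains the proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:multiplicity}.

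\section{The almost simple case}\label{sec:almost}

We write $n_p$ for the $p$-part of an integer $n$. Recall that if $G$ is transitive on a set with point stabilizer $K$, then $G=HK$ exactly when $H$ is transitive. We use the following consequence of~\cite[Theorem~1.1 and Propositions~4.1, 4.3 and~4.4]{LX}; the list of socles in~\ref{LX:a} goes back to Kazarin.

\begin{theorem}[Li--Xia]\label{thm:LX}
Let $X=HK$ be almost simple with socle $S$, where $H$ is solvable and $K$ is core-free. If $S$ is not isomorphic to any $\PSL_2(q)$, then one of the following holds.
\begin{enumerate}
\item\label{LX:a} $K$ is solvable, and $S$ is $\PSL_3(3)$, $\PSL_3(4)$, $\PSL_3(8)$, $\PSU_3(8)$, $\PSU_4(2)$ or $\M_{11}$. If $S=\PSU_4(2)$, then one factor contains $2^4{:}5$ and the other has order prime to $5$.
\item\label{LX:b} $S=\Alt_n$ with $n\geq7$, and $K$ contains a natural subgroup $\Alt_{n-3}$.
\item\label{LX:c} $K\cap S$ has a normal subgroup $K_0$, naturally embedded up to an automorphism of $S$, as in the following table.
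\[
\begin{array}{clll}
\toprule
\text{Row}&S&K_0&\text{Conditions}\\
\midrule
1&\PSL_n(q)&q^{n-1}{:}\SL_{n-1}(q)&n\geq3\\
2&\PSL_4(q)&\PSp_4(q)&\\
3&\Sp_{2m}(q)&\Omega^-_{2m}(q)&m\geq2,\ q\text{ even}\\
4&\mathrm P\Omega^+_{2m}(q)&\Omega_{2m-1}(q)&m\geq4\\
5&\PSU_{2m}(q)&\SU_{2m-1}(q)&m\geq2\\
6&\Omega_{2m+1}(q)&\Omega^-_{2m}(q)&m\geq2,\ q\text{ odd}\\
\bottomrule
\end{array}
\]
\item\label{LX:d} $K$ is nonsolvable and $(S,K\cap S)$ is one of finitely many further pairs. The only ones in which $K\cap S$ has a normal subgroup of prime order are
\[
\bigl(\PSL_4(3),\,(4\times\PSL_2(9)){:}2\bigr)\quad\text{and}\quad\bigl(\PSL_4(4),\,(5\times\PSL_2(16)){:}2\bigr).
\]
\end{enumerate}
\end{theorem}

In the next two lemmas, $S=\PSL_2(q)$, where $q=\ell^f$ with $\ell$ prime, $d=\gcd(2,q-1)$, and $\Omega$ is the projective line. By Dickson's theorem~\cite[II.8.27]{Huppert}, a solvable subgroup of $S$ either fixes a point of $\Omega$, or lies in a dihedral group of order $2(q\pm1)/d$, or is $\Alt_4$ or $\Sym_4$ with $q$ odd.

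\begin{lemma}\label{lem:borel}
Let $q\geq7$ and let $H\leq\Aut(S)$ be solvable.
\begin{enumerate}
\item\label{borel:a} If $q$ divides $|H|$, then $H$ fixes a unique point of $\Omega$.
\item\label{borel:b} $H$ is not transitive on the $2$-subsets of $\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $q$ divides $|H|$, then $|H\cap S|_\ell\geq q/f_\ell\geq4$. By Dickson's theorem $H\cap S$ fixes a point, which is unique because $\ell$ divides $|H\cap S|$. This gives~\ref{borel:a}.

Suppose that $H$ is transitive on $2$-subsets, so that $q(q+1)/2$ divides $|H|$. If $q$ is even, then $H$ contains an involution and is therefore $2$-transitive. Thus $q$ divides $|H|$ for either parity of $q$, contrary to~\ref{borel:a}.
\end{proof}

\begin{lemma}\label{lem:psl2}
Let $X$ be almost simple with socle $S=\PSL_2(q)$, and let $x\in S$ have prime order $p$. If $K=\Nor_X(\gen x)$ has a solvable supplement $H$ in $X$, then $(S,p)$ satisfies \ref{p:a} or~\ref{p:b} of Theorem~\ref{thm:primes}.
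\end{lemma}

\begin{proof}
If $S\cong\Alt_5$, only $p=2$ has to be excluded. In that case $|X:K|=15$, which divides the order of no solvable subgroup of $\Sym_5$. So let $q\geq7$. If $p$ divides $(q-1)/d$, then $x$ fixes exactly two points of $\Omega$. As $H$ is transitive on the conjugates of $\gen x$, this contradicts Lemma~\ref{lem:borel}\ref{borel:b}.

It remains to exclude the case $p=\ell$ and $f\geq2$. Here $x$ fixes a unique point, so $H$ is transitive on $\Omega$. We have $|K|\leq q(\ell-1)f$ and $|H|\leq|H\cap S||X:S|$. Hence $X=HK$ gives
\begin{equation}\label{eq:bound}
|H\cap S|\geq\frac{q+1}{df}\cdot\frac{q-1}{\ell-1}\cdot|H\cap K|.
\end{equation}
If $q\neq9$, then $(q-1)/(\ell-1)>2f$. So $|H\cap S|>2(q+1)/d$, and this bound is at least $26$ when $q$ is odd. By Dickson's theorem $H\cap S$ fixes a point, which is impossible for a nontrivial normal subgroup of a transitive group.

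If $q=9$, then $5$ divides $|H\cap S|$, so $H\cap S$ lies in a dihedral group of order $10$. Now~\eqref{eq:bound} gives $|H\cap S|=10$ and $H\cap K=1$, and the same holds for all conjugates of $H$. But $|K\cap S|$ is even and $S$ has one class of involutions, a contradiction.
\end{proof}

\begin{proposition}\label{prop:almost}
Let $X$ be almost simple with socle $S$, and let $p$ be a prime dividing $|S|$. If $\Nor_X(\gen x)$ has a solvable supplement in $X$ for every $x\in S$ of order $p$, then $(S,p)$ is listed in Theorem~\ref{thm:primes}.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:psl2}, we may assume that $S$ is not isomorphic to any $\PSL_2(q)$. For $x\in S$ of order $p$, write $X=HK$ with $H$ solvable and $K=\Nor_X(\gen x)$. Note that $K$ is core-free.

\smallskip
\textsf{Case~1: $S$ is one of the six groups in Theorem~\ref{thm:LX}\ref{LX:a}.}
Let $\rho$ be the largest prime dividing $|S|$. We take the following facts from~\cite{Atlas}. The prime $\rho$ does not divide $|\Out(S)|$, and a Sylow $\rho$-subgroup of $S$ is self-centralizing in $S$ and has order $\rho$. If a solvable subgroup of $S$ has order divisible by $\rho$, then its order divides the number $b$ below. For each prime divisor of $|S|$ other than $\rho$, in increasing order, the last column gives the length of one conjugacy class of subgroups of that order.
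\[
\begin{array}{ccccl}
\toprule
S&\rho&b&b\,|\Out(S)|&\text{Class lengths}\\
\midrule
\PSL_3(3)&13&39&78&117,\ 52\\
\PSL_3(4)&7&21&252&315,\ 1120,\ 2016\\
\PSL_3(8)&73&219&1314&4599,\ 130816,\ 4672\\
\PSU_3(8)&19&57&1026&3591,\ 3648,\ 131328\\
\PSU_4(2)&5&160&320&45,\ 120\\
\M_{11}&11&55&55&165,\ 220,\ 396\\
\bottomrule
\end{array}
\]
Suppose that $p<\rho$, and take $\gen x$ in the listed class. An element of order $\rho$ in $K$ would centralize $x$, so there is none. Thus $\rho$ divides $|H\cap S|$, and $|H|$ divides $b\,|\Out(S)|$. But the class length divides $|H|$, contrary to the table. Hence $p=\rho$. If $S=\PSU_4(2)$, then $|K|$ is $20$ or $40$, contrary to Theorem~\ref{thm:LX}\ref{LX:a}. The other five pairs form Theorem~\ref{thm:primes}\ref{p:c}.

\smallskip
\textsf{Case~2: all other socles.}
Now $K$ is nonsolvable, and $K^{(\infty)}$ centralizes $x$. In Theorem~\ref{thm:LX}\ref{LX:b}, this makes $x$ a $3$-cycle. In Theorem~\ref{thm:LX}\ref{LX:c}, rows~1--4 are impossible because $\Cen_S(K_0^{(\infty)})=1$. Indeed, in row~1 this centralizer lies in the unipotent radical $q^{n-1}$, on which $\SL_{n-1}(q)$ has no nontrivial fixed point. In rows~2 and~3 the subgroup is absolutely irreducible. In row~4 its centralizer in the projective orthogonal group is generated by the image of a reflection, which lies outside $S$.

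This leaves rows~5 and~6 and the two pairs in Theorem~\ref{thm:LX}\ref{LX:d}. So, for \emph{every} $x\in S$ of order $p$, one of the following holds:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $S=\Alt_n$ with $n\geq7$, $p=3$, and $x$ is a $3$-cycle;
\item $S=\PSU_{2m}(q)$, $p$ divides $q+1$, and a preimage of $x$ has an eigenspace of dimension $2m-1$;
\item $S=\Omega_{2m+1}(q)$ with $q$ odd, $p=2$, and the $(-1)$-eigenspace of $x$ has dimension $2m$;
\item $(S,p)=(\PSL_4(3),2)$ and $K$ is nonsolvable, or $(S,p)=(\PSL_4(4),5)$ and $17$ divides $|K|$.
\end{enumerate}
Here $m\geq2$, and no socle occurs in two of these items, as $\PSU_4(2)\cong\Omega_5(3)$ belongs to Case~1. Each item is violated by some element of order $p$. In~(i), take $(1\,2\,3)(4\,5\,6)$. In~(ii), take the image of $\diag(\zeta,\zeta^{-1},1,\dots,1)$ with respect to an orthonormal basis, where $\zeta$ has order $p$. In~(iii), take the involution whose $(-1)$-eigenspace is a nondegenerate $2$-space of square discriminant. In~(iv), take the image of $\diag(A,I_2)$ with $A\in\SL_2(3)$ of order $2$ or $A\in\SL_2(4)$ of order $5$, respectively. Thus Case~2 does not occur.
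\end{proof}

\section{Proof of Theorem~\ref{thm:primes}}\label{sec:primes}

Parts~\ref{red:a} and~\ref{red:c} of the next lemma are~\cite[Lemmas~3.1 and~3.2]{QX}.

\begin{lemma}\label{lem:reduction}
Let $p$ be a prime and let $N\trianglelefteq G$.
\begin{enumerate}
\item\label{red:a} If $G$ has $\SSN_p$, then so does $G/N$.
\item\label{red:b} If $N$ is a solvable $p'$-group and $G/N$ has $\SSN_p$, then so does $G$.
\item\label{red:c} Suppose that $G$ has $\SSN_p$. Let $S$ be a simple factor of a nonabelian minimal normal subgroup of $G$, and let $X\leq\Aut(S)$ be induced by $\Nor_G(S)$. Then $\Nor_X(\gen x)$ has a solvable supplement in $X$ for every $x\in S$ of order $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each $p$-element of $G/N$ is the image of a $p$-element $x\in G$, and $\Nor_G(\gen x)N/N\leq\Nor_{G/N}(\gen{xN})$. This gives~\ref{red:a}. If $N$ is a $p'$-group, the inclusion is an equality by the Frattini argument, and~\ref{red:b} follows by taking preimages of supplements. In~\ref{red:c} we have $\Nor_G(\gen x)\leq\Nor_G(S)$. So a solvable supplement $H$ in $G$ gives a solvable supplement $\Nor_H(S)$ in $\Nor_G(S)$, and we pass to its image in $X$.
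\end{proof}

\begin{proof}[\rm\textbf{Proof of Theorem~\ref{thm:primes}}]
Let $S$ be a composition factor of a group with $\SSN_p$. By Lemma~\ref{lem:reduction}\ref{red:a}, we may assume that $S$ is a factor of a minimal normal subgroup. Lemma~\ref{lem:reduction}\ref{red:c} and Proposition~\ref{prop:almost} then show that $(S,p)$ is on the list.

Conversely, $\PGL_2(q)$ is the product of a Borel subgroup $B$ and a cyclic group $Z$ of order $q+1$. In case~\ref{p:a} with $p$ odd, every $p$-element is conjugate into $Z$. In case~\ref{p:b}, with $q=p$, the normalizer of a nontrivial $p$-subgroup is conjugate to $B$. So $\PGL_2(q)$ has $\SSN_p$ in both cases. In case~\ref{p:a} with $p=2$, the group $S$ itself has $\SSN_2$~\cite[Theorem~1.5]{QX}: each cyclic $2$-subgroup is normalized by a dihedral group of order $q+1$, which is regular on the projective line.

For~\ref{p:c}, the subgroups
\begin{gather*}
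13{:}3<\PSL_3(3),\quad 7{:}3.\Sym_3<\mathrm{P\Gamma L}_3(4),\quad 73{:}9<\PSL_3(8).3,\\
57{:}9<\PSU_3(8).3^2,\quad 11{:}5<\M_{11}
\end{gather*}
have solvable supplements by~\cite[Table~4.1]{LX}; see also~\cite[Theorem~3]{BL}. Each normalizes a Sylow $p$-subgroup of the ambient group, and this Sylow subgroup has order $p$. Hence the five ambient groups have $\SSN_p$.
\end{proof}

\section{The quotient by the solvable radical}\label{sec:top}

Let $S=\PSL_2(q)$ with $q=\ell^f\geq7$ and $q\equiv3\pmod4$, acting on the projective line $\Omega$. Then $f$ is odd, $|\Out(S)|=2f$, and $q+1>4f$. Point stabilizers in $S$ have odd order, and $S$ has one class of involutions. For an involution $t$, the group $D=\Cen_S(t)$ is dihedral of order $q+1$ and is regular on $\Omega$. We choose an element $s\neq1$ of $D$, called a \emph{companion} of $t$, as follows. If $q\equiv7\pmod8$, take $s$ with $s^2=t$. If $q\equiv3\pmod8$, let $s$ be the $f$th power of a generator of $\Op(D)$, which is cyclic of order $(q+1)/4>f$.

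\begin{lemma}\label{lem:dihedral}
With this notation, let $A\leq\Aut(S)$ with $|A:A\cap S|$ odd.
\begin{enumerate}
\item\label{dih:a} If $A$ centralizes $t$ and is transitive on $\Omega$, then $|D:A\cap S|$ divides $f$, and $A\cap S$ is generated by involutions and contains $s$.
\item\label{dih:b} If $|A|$ is even and $\Cen_A(t)$ is transitive on $\Omega$ for every involution $t\in A$, then $S\leq A$.
\end{enumerate}
\end{lemma}

\begin{proof}
In~\ref{dih:a}, $|D|=q+1$ divides $|A|$ and $|A:A\cap S|$ divides $f$. So $|D:A\cap S|$ divides $f$. Hence $A\cap S$ contains a Sylow $2$-subgroup of $D$ and all $f$th powers in $\Op(D)$. It is therefore dihedral and contains $s$.

In~\ref{dih:b}, it follows that $Y=A\cap S$ has noncyclic Sylow $2$-subgroups, and that $|\Cen_Y(t)|\geq(q+1)/f>4$ for every involution $t\in Y$. Suppose that $Y<S$. By Dickson's theorem, $Y$ is dihedral, $\Alt_4$, $\Sym_4$, $\Alt_5$, or $\PSL_2(q_0)$ with $q=q_0^k$ for some odd $k\geq3$. In the first four cases some involution has centralizer of order $4$. In the last, $|\Cen_Y(t)|=q_0+1$ and $f\geq3$, whereas
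\[
\frac{q+1}{q_0+1}\geq q^{2/3}-q^{1/3}+1>q^{1/3}\geq3^{f/3}\geq f.
\]
Each case is thus impossible.
\end{proof}

A \emph{transversal} of a disjoint union of nonempty sets $\Lambda_i$ is a subset containing exactly one point of each $\Lambda_i$. The next lemma is a form of a result of Praeger and Schneider~\cite{PS} on product actions.

\begin{lemma}\label{lem:product}
Let $H$ act on a disjoint union $\Lambda_1\cup\dots\cup\Lambda_k$, permuting the parts. If $H$ is transitive on transversals, then the stabilizer of $\Lambda_i$ in $H$ is transitive on $\Lambda_i$ for each $i$.
\end{lemma}

\begin{proof}
Otherwise some $H$-orbit meets $\Lambda_i$ in a nonempty proper subset. Two suitable transversals differing only in $\Lambda_i$ then meet this orbit in different numbers of points, contrary to transitivity.
\end{proof}

The following notation is used from now on whenever $G$ has $\SSN_2$. Write $\overline G=G/\Rad(G)$, and let $M=S_1\times\cdots\times S_r$ be its socle, with simple factors $S_i$. By Theorem~\ref{thm:primes}, $S_i\cong\PSL_2(q_i)$ with $q_i\geq7$ and $q_i\equiv3\pmod4$. Let $G_i=\Nor_G(S_i)$, and let $\pi_i\colon G_i\to\Aut(S_i)$ be the natural map. We identify the projective line $\Omega_i$ with the set of Borel subgroups of $S_i$, so that $G$ acts on $\Omega_1\cup\dots\cup\Omega_r$. For a $2$-element $x\in G$, let $I(x)$ be the set of $i$ such that $\gen{\overline x}\cap M$ projects nontrivially to $S_i$.

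\begin{lemma}\label{lem:transitive}
Let $G$ have $\SSN_2$, and let $x\in G$ be a $2$-element. Then $\Nor_G(\gen x)$ acts transitively on the transversals of $\bigcup_{i\in I(x)}\Omega_i$. In particular, $\Nor_G(\gen x)\cap G_i$ is transitive on $\Omega_i$ for each $i\in I(x)$.
\end{lemma}

\begin{proof}
Put $I=I(x)$ and $N=\Nor_G(\gen x)$, and let $G_I$ be the stabilizer of $\{S_i\mid i\in I\}$. Since $N\leq G_I$, the modular law gives $G_I=NH$ with $H$ solvable. For $i\in I$, let $\Lambda_i$ be the set of involutions of $S_i$, and let $t_i$ be the involution in the projection of $\gen{\overline x}\cap M$ to $S_i$. The group $G_I$ is transitive on the transversals of $\bigcup_{i\in I}\Lambda_i$, and $N$ fixes $\{t_i\mid i\in I\}$. So $H$ is transitive on these transversals.

By Lemma~\ref{lem:product}, the order of $\pi_i(H\cap G_i)$ is divisible by $|\Lambda_i|=q_i(q_i-1)/2$. By Lemma~\ref{lem:borel}\ref{borel:a}, $H\cap G_i$ therefore fixes a unique point $\omega_i\in\Omega_i$. Uniqueness implies that $H$ fixes $\{\omega_i\mid i\in I\}$. As $G_I=HN$ is transitive on the transversals of $\bigcup_{i\in I}\Omega_i$, so is $N$. The last assertion follows from Lemma~\ref{lem:product}.
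\end{proof}

\begin{proposition}\label{prop:odd}
If $G$ has $\SSN_2$, then $|\overline G:M|$ is odd.
\end{proposition}

\begin{proof}
We may assume that $\Rad(G)=1$. Suppose that there is a $2$-element $x\notin M$ with $x^2\in M$.

Assume first that $x$ interchanges two factors, say $S_1$ and $S_2$. If the $S_1$-coordinate of $x^2$ is trivial, replace $x$ by $xt$, where $t$ is an involution of $S_1$ lying in a Sylow $2$-subgroup of $G$ that contains $x$. Since $(xt)^2=x^2t^xt$, we may thus assume that $1\in I(x)$, and then also $2\in I(x)$. For a transversal of $\bigcup_{i\in I(x)}\Omega_i$, count the pairs of its points that lie in the same $\gen x$-orbit. This number is invariant under $\Nor_G(\gen x)$, so it is constant by Lemma~\ref{lem:transitive}. However, $\Omega_1\cup\Omega_2$ is $\gen x$-invariant, and the $\gen x$-orbit of a point of $\Omega_1$ meets $\Omega_2$ in a single $\gen{x^2}$-orbit, of length at most $(q_2+1)/2$. So we can change the number by changing only the point in $\Omega_2$, a contradiction.

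Hence $x$ normalizes every $S_i$. Since $\Cen_G(M)=1$, we may assume that $\pi_1(x)\notin S_1$, and so $\pi_1(x)\in\PGL_2(q_1)\setminus S_1$. This coset contains an involution fixing exactly two points of $\Omega_1$. Multiplying $x$ by an element of $S_1$, we arrange that $\pi_1(x)$ is such an involution. All $\pi_i(x)$ are still $2$-elements, and hence so is $x$.

Let $N=\Nor_G(\gen x)$, and write $MN=NH$ with $H$ solvable. Let $\Lambda_i$ be the set of $S_i$-conjugates of $\gen{\pi_i(x)}$ in $\Aut(S_i)$. Then $MN$ acts on the disjoint union of the $\Lambda_i$, with $M$ transitive on transversals and $N$ fixing one. So $H$ is transitive on transversals. By Lemma~\ref{lem:product}, $\pi_1(H\cap G_1)$ is transitive on $\Lambda_1$, and hence on the $2$-subsets of $\Omega_1$. This contradicts Lemma~\ref{lem:borel}\ref{borel:b}.
\end{proof}

\section{The action on the solvable radical}\label{sec:radical}

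The aim of this section is to prove that $[G^{(\infty)},\Rad(G)]\leq\Op(G)$ when $G$ has $\SSN_2$. The first lemma transfers transitivity from normalizers of cyclic subgroups to stabilizers of characters. Stabilizers are denoted by subscripts.

\begin{lemma}\label{lem:character}
Let $G$ act transitively on a set $\Omega$, let $\omega\in\Omega$, and let $V$ be an elementary abelian normal $2$-subgroup of $G$. Let $x\in G\setminus V$ be a $2$-element such that $\Nor_G(\gen{xv})$ is transitive on $\Omega$ for all $v\in V$. Let $1\neq\lambda\in\Irr(V)$ be fixed by $x$ and trivial on $V\cap\gen x$. Put
\[
U=\ker\lambda,\quad X^+=\gen xU,\quad X^-=\gen{xc}U,\quad\text{where }c\in V\setminus U.
\]
If $X^+$ and $X^-$ are not conjugate under $G_\omega$, then $\Nor_G(X^+)$ is transitive on $\Omega$.
\end{lemma}

\begin{proof}
We have $V\gen x/U=V/U\times X^+/U$, and the only complements to $V/U$ in this group are $X^+/U$ and $X^-/U$. For $g\in G$, put $\theta(g)=\pm1$ if $\gen gU=X^\pm$, and $\theta(g)=0$ otherwise. Then $\theta(g)$ depends only on $\gen g$, and $\theta(gv)=\lambda(v)\theta(g)$ for $v\in V$. For $A\leq G$, define
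\[
\sigma(A)=\frac1{|V|}\sum_{v\in V}\lambda(v)\sum_{a\in A}\theta\bigl((xv)^a\bigr).
\]
Since $\theta((xv)^a)=\lambda(v^a)\theta(x^a)$, orthogonality of characters gives
\begin{equation}\label{eq:sigma}
\sigma(A)=\sum_{a\in A_\lambda}\theta(x^a)=|\Nor_A(X^+)|-\bigl|\{a\in A\mid (X^+)^a=X^-\}\bigr|.
\end{equation}
The second equality uses that an element taking $X^+$ to $X^\pm$ normalizes $U=X^\pm\cap V$, and so fixes $\lambda$.

By hypothesis $G=\Nor_G(\gen{xv})G_\omega$, so $G_\omega$ is transitive on the conjugates of $\gen{xv}$ for each $v\in V$. Hence $\sigma(G)=|\Omega|\,\sigma(G_\omega)$. Now~\eqref{eq:sigma} yields
\[
|\Nor_G(X^+)|\geq\sigma(G)=|\Omega|\,|\Nor_{G_\omega}(X^+)|,
\]
so the orbit of $\omega$ under $\Nor_G(X^+)$ is $\Omega$.
\end{proof}

\begin{lemma}\label{lem:module}
Let $J$ be a group and $T=\Op(J)$, with $J/T\cong\PSL_2(q)$ or $\SL_2(q)$ for some odd $q\geq5$. Let $W$ be a finite $\mathbb F_2J$-module. Suppose that $J=TJ_w$ whenever $w\in W$ is fixed by a $2$-element of $J$ whose image in $J/T$ is noncentral. Then $J^{(\infty)}$ acts trivially on $W$.
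\end{lemma}

\begin{proof}
If $J_w$ covers $J/T$, then so does $(J_w)^{(\infty)}$. So the hypothesis passes to $J^{(\infty)}$, and we may assume that $J$ is perfect.

\smallskip
\textsf{Case~1: $J/T$ is simple and $W$ is irreducible.}
Every proper normal subgroup of $J$ lies in $T$, because $J$ is perfect and $T$ is solvable~\cite{FT}. Suppose that $W$ is nontrivial. Factoring out the kernel, we may assume that it is faithful. Fix an involution $t\in J$; its normal closure is $J$. If $t$ fixes $w$, then $J_w/(J_w\cap T)\cong J/T$. Therefore
\begin{equation}\label{eq:index2}
J_w\text{ has no subgroup of index }2\text{ for any }w\in\Cen_W(t).
\end{equation}

Suppose that some normal subgroup of $J$ has more than one homogeneous component on $W$. Then $t$ interchanges two of the components, say $W_1$ and $W_2$. For $0\neq w_1\in W_1$, the stabilizer of $w_1+w_1^t$ acts nontrivially on $\{W_1,W_2\}$, contrary to~\eqref{eq:index2}. So all normal subgroups act homogeneously. Abelian normal subgroups of $J$ are thus cyclic, and they are central since $J$ is perfect.

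If $T$ were central, then $J=TJ_w$ would give $J=J_w$ for $0\neq w\in\Cen_W(t)$, which is impossible. So we may choose $E\leq T$ minimal subject to being normal and noncentral in $J$. Then $E$ is nonabelian and $E'$ is central, so by minimality $E$ is a $p$-group of class $2$ for an odd prime $p$. Its elements of order dividing $p$ form a noncyclic characteristic subgroup, which equals $E$ by minimality. Hence $E$ is extraspecial of exponent $p$ and order $p^{1+2n}$, say, with center $Z\leq\Zen(J)$. Moreover $\Cen_W(Z)=0$. Since $t$ does not centralize $E$, it inverts a subgroup $A\leq E$ of order $p$, and $A\neq Z$.

We claim that the number of nonzero $w\in W$ with $E_w=A$ is odd. By M\"obius inversion in the subgroup lattice, this number equals
\[
\sum_{A\leq B\leq E}\mu(A,B)\bigl(|\Cen_W(B)|-1\bigr).
\]
The terms with $Z\leq B$ vanish. If $B\cap Z=1$ and $|B:A|=p^k$, then $B$ is elementary abelian and $\mu(A,B)=(-1)^kp^{k(k-1)/2}$. Also $\dim\Cen_W(B)=\dim W/|B|>0$, since the Brauer character of $W$ vanishes on $E\setminus Z$. So each such $B$ contributes an odd term. For $0\leq k\leq n-1$, the number of these $B$ is $p^k$ times the number of totally isotropic $k$-subspaces of the symplectic space $\Cen_E(A)/AZ$ of dimension $2n-2$, that is,
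\[
p^k\genfrac{[}{]}{0pt}{}{n-1}{k}_p\ \prod_{i=n-k}^{n-1}(p^i+1),
\]
and there are none for larger $k$. This is $1$ for $k=0$ and even for $k\geq1$, proving the claim.

Consequently $t$ fixes some $w$ with $E_w=A$. Then $J_w$ normalizes $A$ and induces on it a cyclic group of even order, contrary to~\eqref{eq:index2}.

\smallskip
\textsf{Case~2: $J/T$ is simple and $W$ is arbitrary.}
By Case~1, all irreducible submodules of $W$ are trivial. As $W=\Cen_W(T)\oplus[W,T]$, we get $[W,T]=0$. For an involution $t$, the hypothesis now says that $\Cen_W(t)=\Cen_W(J)$. Since $[W,t]\leq\Cen_W(t)$, the element $t$ acts trivially on $W/\Cen_W(J)$, and so does its normal closure $J$. Being perfect, $J$ acts trivially on $W$.

\smallskip
\textsf{Case~3: $J/T\cong\SL_2(q)$.}
Let $z\in J$ be an involution and let $C=\Cen_J(z)$. Since $T\gen z\trianglelefteq J$, the Frattini argument gives $J=TC$, and likewise $J_w=(T\cap J_w)C_w$ for $w\in\Cen_W(z)$. So the hypothesis holds for $C/\gen z$ acting on $\Cen_W(z)$. By the simple case, $C^{(\infty)}$ acts trivially on $\Cen_W(z)$, and hence also on $W/\Cen_W(z)\cong[W,z]\leq\Cen_W(z)$. Thus $C^{(\infty)}$ acts trivially on $W$. As $J=TC^{(\infty)}$ is perfect, so does $J$.
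\end{proof}

\begin{proposition}\label{prop:radical}
If $G$ has $\SSN_2$, then $[G^{(\infty)},\Rad(G)]\leq\Op(G)$.
\end{proposition}

\begin{proof}
Put $L=G^{(\infty)}$ and $R=\Rad(G)$. By Proposition~\ref{prop:odd} and~\cite{FT}, $LR/R=M$. Using induction on $|G|$, we may assume that $\Op(G)=1$ and $R\neq1$. Let $V\leq R$ be a minimal normal subgroup of $G$, necessarily an elementary abelian $2$-group, and let $T/V=\Op(G/V)$. By induction, $[L,R]\leq T$. Hence $LT/T$ is a perfect central extension of $M$. It is therefore a central product of groups $J_i/T\cong\PSL_2(q_i)$ or $\SL_2(q_i)$, where $J_i\trianglelefteq G_i$ and $J_iR/R=S_i$.

It suffices to prove that each $J_i^{(\infty)}$ centralizes $V$. Indeed, $G/\Cen_G(V)$ is then solvable, so $[L,V]=1$. The group $\Cen_T(V)$ is the direct product of $V$ and a group of odd order, and so equals $V$ as $\Op(G)=1$. Thus $[L,T]\leq V$ and $[R,L,L,L]=1$. Since $L$ is perfect, the three subgroups lemma gives $[R,L]=1$.

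Without loss of generality take $i=1$, and write $J,S,q,\pi,\Omega$ for $J_1,S_1,q_1,\pi_1,\Omega_1$. Let $W=\Irr(V)$ and fix $\omega\in\Omega$. By Proposition~\ref{prop:odd}, $|\pi(G_1):S|$ is odd, and every $2$-element $x\in G$ has $\overline x\in M$. If $\pi(x)\neq1$, then $\Nor_{G_1}(\gen{xv})$ is transitive on $\Omega$ for all $v\in V$, by Lemma~\ref{lem:transitive}. So Lemma~\ref{lem:character} is available for $G_1$ and every such $x$, and we use its notation $U$ and $X^\pm$.

\smallskip
\textsf{Case~1: $T\neq V$.}
Let $T_0$ be a Hall $2'$-subgroup of $T$. Then $\Cen_V(T_0)=\Cen_V(T)$ is normal in $G$ and proper in $V$, so it is trivial. By the Frattini argument, $E=\Nor_{G_1}(T_0)$ is a complement to $V$ in $G_1$.

Let $1\neq\lambda\in W$ be fixed by a $2$-element of $J$ outside $\ker\pi$. Then $A=\pi((G_1)_\lambda)=\pi(E_\lambda)$ has even order. Write an arbitrary involution $t\in A$ as $\pi(x)$ with $x\in E_\lambda$ a $2$-element; note that $V\cap\gen x=1$. The subgroup $UE_\lambda$ has index $2$ in $(G_1)_\lambda$, and contains $X^+$ but not $X^-$. So $X^+$ and $X^-$ are not conjugate in $(G_1)_\lambda$, and hence not in $G_1$. By Lemma~\ref{lem:character}, $\Nor_{G_1}(X^+)$ is transitive on $\Omega$. Its image under $\pi$ lies in $\Cen_A(t)$, so $S\leq A$ by Lemma~\ref{lem:dihedral}\ref{dih:b}.

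Now $\pi(J_\lambda)$ is a nontrivial subgroup of $S$ normalized by $A$. Thus $\pi(J_\lambda)=S$, and $J=TJ_\lambda$ as $J/T$ is quasisimple. Lemma~\ref{lem:module}, applied to $J/V$, shows that $J^{(\infty)}$ acts trivially on $W$, and so on $V$.

\smallskip
\textsf{Case~2: $T=V$.}
Suppose that $J$ acts nontrivially on $V$. Since $J$ is subnormal in $G$, Clifford's theorem provides a nontrivial irreducible $J$-submodule $W_0$ of $W$. Let $V_0$ be the intersection of the kernels of the members of $W_0$, so that $W_0=\Irr(V/V_0)$. Let $G^*$ be the stabilizer of $W_0$ in $G_1$. It contains $(G_1)_\lambda$ for all $1\neq\lambda\in W_0$, because $\lambda$ generates $W_0$ as a $J$-module. Put
\[
C=\Cen_{G^*}(J/V)\cap\Cen_{G^*}(W_0).
\]
The $2$-group $\Zen(J/V)$ acts trivially on $W_0$, so $C$ is the kernel of $\pi$ on $JC$. A $2$-element of $G^*$ induces an inner automorphism of $S$, hence of $J/V$, and so lies in $J\Cen_{G^*}(J/V)$. By Schur's lemma, $\Cen_{G^*}(J/V)/C$ has odd order. Therefore
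\begin{equation}\label{eq:JC}
\text{every $2$-element of $G^*$ lies in $JC$.}
\end{equation}

Let $\varphi\colon JC\to\Aut(J/V_0)$ be the conjugation action, and put $Y=\varphi(JC)$ and $Q=\varphi(C)$. As $\ker\varphi\leq C$, we may identify $Y/Q$ with $S$ through $\pi$. The group $Q$ acts trivially on both $J/V$ and $V/V_0$, so it embeds in the group of $1$-cocycles $J/V\to V/V_0$. Hence $Q$ is an elementary abelian $2$-group. It has the nontrivial $S$-submodule $\varphi(V)\cong V/V_0$, and $S$ acts trivially on $Q/\varphi(V)$ because $[J,C]\leq V$.

Fix an involution $t\in S$ with companion $s$, and preimages $a,e\in Y$ of $t,s$. The subgroup $[Q,t]\gen{a^2}$ does not depend on the choice of $a$. We claim that
\begin{equation}\label{eq:claim}
s\text{ fixes every }\chi\in\Irr(Q)\text{ that is trivial on }[Q,t]\gen{a^2}.
\end{equation}
This is clear if $\chi$ is trivial on $\varphi(V)$. Otherwise $\lambda=(\chi\circ\varphi)|_V$ is a nontrivial member of $W_0$. Take any $b\in aQ$, and a $2$-element $x\in JC$ with $\varphi(x)=b$. Then $x$ fixes $\lambda$, and $\lambda$ is trivial on $V\cap\gen x$ since $\varphi(V\cap\gen x)\leq\gen{b^2}\leq\ker\chi$. The subgroup $\gen b\ker\chi$ has index $2$ in $\gen bQ$, and contains $\varphi(X^+)$ but not $\varphi(X^-)$. So $X^+$ and $X^-$ are not conjugate under $C$.

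Suppose that $g\in(G_1)_\omega$ takes $X^+$ to $X^-$. Then $g$ normalizes $U$ and $V\gen x$, so it interchanges $X^+$ and $X^-$. The $2$-part $h$ of $g$ does the same. As $h$ fixes $\lambda$, it lies in $JC$ by~\eqref{eq:JC}. Also $\pi(h)=1$, since $S_\omega$ has odd order. So $h\in C$, a contradiction.

By Lemma~\ref{lem:character}, the subgroup $N=\Nor_{G_1}(X^+)$ of $G^*$ is thus transitive on $\Omega$, and $\pi(N)$ centralizes $t$. Lemma~\ref{lem:dihedral}\ref{dih:a} shows that $s$ is a product of involutions of $\pi(N)$. Lifting them to $2$-elements of $N$ and using~\eqref{eq:JC}, we get $s\in\pi(N\cap JC)$. Hence some element of $eQ$ normalizes
\[
Y_b=\gen b\varphi(U)[Q,t]\quad\text{and}\quad Q_0=Q\cap Y_b=\gen{a^2}\varphi(U)[Q,t].
\]
Both groups are normalized by $Q$, and therefore by $e$. Since $|Y_b:Q_0|=2$, the element $e$ fixes the coset $bQ_0$. This holds for all $b\in aQ$, with $Q_0$ independent of $b$, so $e$ centralizes $Q/Q_0$. As $Q_0\leq\ker\chi$, this proves~\eqref{eq:claim}.

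Write the faithful $S$-module $\widehat Q=\Irr(Q)$ additively. The characters in~\eqref{eq:claim} form a subspace of codimension at most $1$ in $\Cen_{\widehat Q}(t)$. If $q\equiv3\pmod8$, then $s$ has odd order, so it centralizes all of $\Cen_{\widehat Q}(t)$. But $[\widehat Q,s]$ is nonzero and $t$-invariant, so it contains a nonzero vector fixed by $t$. By coprime action this vector is not fixed by $s$, a contradiction.

If $q\equiv7\pmod8$, take $a=e^2$, so that $a^2\in\Cen_Q(s)$. On $\widehat Q$, the operator $s-1$ is nilpotent and $(s-1)^2=t-1\neq0$. Choose $\psi\in\widehat Q$ with $\psi(s-1)^2\neq0$ and $\psi(s-1)^3=0$. Then $\chi=\psi(s-1)$ is fixed by $t$ and is trivial on $\Cen_Q(s)$, but is not fixed by $s$. This contradicts~\eqref{eq:claim}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:multiplicity}}\label{sec:main}

We need one more standard fact about $\PSL_2(q)$ and $\SL_2(q)$ for $q\geq7$ and $q\equiv3\pmod4$; see~\cite[II.8]{Huppert}. Every $2$-element $u$ lies in a nonsplit maximal torus. The normalizer of this torus is transitive on the projective line, and its elements outside the torus invert the torus. If $u$ is noncentral, this normalizer is the full preimage of the normalizer of the image of $\gen u$ in $\PSL_2(q)$.

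\begin{proof}[\rm\textbf{Proof of Theorem~\ref{thm:main}}]
By Lemma~\ref{lem:reduction}\ref{red:a},~\ref{red:b} and~\cite{FT}, we may assume that $\Op(G)=1$.

Suppose that $G$ has $\SSN_2$. Proposition~\ref{prop:odd} gives $RL/R=M$ and~\ref{main:b}. By Proposition~\ref{prop:radical}, $[R,L]=1$. So $L$ is a central product of groups $L_i\cong\PSL_2(q_i)$ or $\SL_2(q_i)$, with $L_i$ mapping onto $S_i$.

Let $x$ be a $2$-element of $G$, and let $P$ be a Sylow $2$-subgroup of $\Nor_G(\gen x)$; thus $P\leq RL$. By Lemma~\ref{lem:transitive}, the length of each $P$-orbit on $\prod_{i\in I(x)}\Omega_i$ is divisible by
\[
\prod_{i\in I(x)}(q_i+1)_2=\prod_{i\in I(x)}|S_i|_2.
\]
Hence
\begin{equation}\label{eq:sylow}
P\text{ projects onto a Sylow $2$-subgroup of }\prod_{i\in I(x)}S_i.
\end{equation}

Suppose that $u_i\in L_i$ and $u_j\in L_j$ have order $4$, with $i\neq j$, and take $x=u_iu_j$. Then $I(x)=\{i,j\}$. By~\eqref{eq:sylow} and the fact above, some $g\in P$ inverts $u_i$ and centralizes $L_j$. As $x^4=1$, we have $u_i^{-1}u_j=x^g=x^{\pm1}$. This forces $u_i^2=1$ or $u_j^2=1$, a contradiction. So we may number the factors so that $L_i$ has no element of order $4$ for $i\geq2$. These factors are then simple with $q_i\equiv3\pmod8$, and the product is direct. This proves~\ref{main:a}.

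For~\ref{main:c}, we may assume that $u^2\neq1$. Take $x=yu$, so that $I(x)=\{1\}$. By~\eqref{eq:sylow}, some $g\in P$ inverts $u$. Write $g=hl$ with $h\in R$ and $l\in L$. Then
\[
\gen{yu}=\gen{yu}^g=\gen{y^hu^{-1}}=\gen{yu^{-1}}^h,
\]
which is~\ref{main:c}.

Conversely, assume~\ref{main:a}--\ref{main:c}. Then $[R,L]\leq R\cap L=\Zen(L)$, and so $[R,L]=1$ since $L$ is perfect. Let $B$ be a product of Borel subgroups of $L_1,\dots,L_r$, and put $H=\Nor_G(B)$. Then $R\leq H$ and $H\cap L=B$, so $H$ is solvable. All such products are conjugate in $L$, whence $G=LH$.

By~\ref{main:b}, any $2$-element of $G$ has the form $x=yu_1\cdots u_r$ with $2$-elements $y\in R$ and $u_i\in L_i$. Let $D_i$ be the normalizer in $L_i$ of a nonsplit maximal torus containing $u_i$, and let $D=D_1\cdots D_r$. Then $L=DB$. Since $u_i^2=1$ for $i\geq2$, each element of $D$ conjugates $x$ either to $x$ or to $x'=yu_1^{-1}u_2\cdots u_r$. By~\ref{main:c}, we have $(yu_1^{-1})^h=(yu_1)^k$ for some $h\in R$ and some odd $k$, and so $(x')^h=x^k$. Thus $D\leq\Nor_G(\gen x)R$, and
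\[
G=LH=DH\subseteq\Nor_G(\gen x)RH=\Nor_G(\gen x)H.
\]
Therefore $G$ has $\SSN_2$.
\end{proof}

\begin{proof}[\rm\textbf{Proof of Corollary~\ref{cor:multiplicity}}]
Theorem~\ref{thm:main} shows that~\ref{cor:a} implies~\ref{cor:c}. If~\ref{cor:c} holds, then $S_1\times\cdots\times S_r$ satisfies the conditions of that theorem with $R=1$, which gives~\ref{cor:b}. Finally,~\ref{cor:b} implies~\ref{cor:a} trivially.
\end{proof}

\end{document}
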